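\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NG}{N_{\mathrm{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\begin{document}

\title[The computational cost of Gaussian rates]{On the computational cost of Gaussian rates in convex stochastic optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

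\begin{abstract}
Bartl and Mendelson showed that the optimizer of $\min_{x\in\X}\E[F(x,\xi)]$ can be estimated at the Gaussian rate from a heavy-tailed sample, and asked whether this can be done efficiently. We show that the answer depends on what is known about the norm induced by the Hessian at the optimizer.

If that norm is given, as it is to their tournament, the Gaussian rate is attained in polynomial time. The assumptions are local: away from the optimizer the cost need only be convex and integrable. The procedure tolerates corrupted scenarios, does not need differentiability, and has a threshold sample size that is linear in the dimension.

If the norm is not given, attaining the Gaussian rate is NP-hard under randomized reductions, and requires superpolynomially many evaluations of the cost unconditionally. When the Hessian is known up to a factor $\kappa$, the price of efficiency is a factor between $c\kappa/\log\kappa$ and $C\kappa$ in the sample size.
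\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and appetizer}
\label{sec:intro}

A \emph{convex stochastic optimization problem} consists of a convex set of actions $\X\subseteq\R^d$, a random scenario $\xi$, and a cost $F(x,\xi)$ that is convex in $x$. One observes independent copies $\xi_1,\dots,\xi_N$ of $\xi$ and wishes to approximate the solution $x^\ast$ of
\begin{equation}
\tag{SO}\label{eq:SO}
\min_{x\in\X}f(x),\qquad f(x):=\E[F(x,\xi)].
\end{equation}

Suppose for now that the problem is smooth. Let $H:=\nabla^2f(x^\ast)$, let $\Sigma$ be the covariance matrix of $\nabla F(x^\ast,\xi)$, and measure errors in the norm $\|z\|:=\ip{Hz}{z}^{1/2}$. The central limit theorem suggests that an error $r$ can be guaranteed with probability $1-e^{-k}$ once $N$ is of the order of
\begin{equation}
\label{eq:NG}
\NG(r,k):=\frac{\tr(H^{-1}\Sigma)+k\sigma^2}{r^2},
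\qquad \sigma^2:=\lambda_{\max}(H^{-1}\Sigma).
\end{equation}
We call this the \emph{Gaussian rate}. It cannot be improved even for estimating the mean of a Gaussian vector.

The sample average approximation (SAA), which minimizes $\frac1N\sum_iF(\cdot,\xi_i)$, is easy to compute, but under heavy tails it may need a sample size that is exponential in $k$. Bartl and Mendelson \cite{BM} proved that a median-of-means tournament does attain the Gaussian rate, under weak moment assumptions. That tournament compares every pair of actions. They expected it to be intractable, believed that an efficient substitute could be found, and singled out the tradeoff between statistical and computational performance as a central problem \cite[Remark 1.2]{BM}.

Their main example is useful to keep in mind.

\begin{example}[Portfolio optimization]
\label{ex:PO}
Let $X\in\R^d$ be a vector of price increments, $Y$ a random payoff, and $U$ a concave utility function. Maximizing expected utility over strategies $x\in\X$ is the instance of \eqref{eq:SO} with $\xi=(X,Y)$ and
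\[F(x,\xi)=-U(Y+\ip Xx).\]
For $U(t)=-e^{-t}$ the cost is heavy-tailed even when $X$ is Gaussian.
\end{example}

\emph{Our contribution} has two parts. The first is a polynomial-time procedure. Like the tournament, it is given the norm $\|\cdot\|$. In typical situations it satisfies
\[
\P\big[\|\widetilde x_N-x^\ast\|>r\big]\leq 3e^{-k}
\quad\text{whenever}\quad N\gtrsim\max\{\NG(r,k),\,d+k\},
\]
even if an adversary replaces $k$ of the scenarios. The procedure lets each scenario choose an action of its own, and charges the nuclear norm of the deviations from a common action. This is a convex program. If the deviations are small, the common action is close to $x^\ast$. If they are large, most of their leverage belongs to atypical scenarios, whose weights are then lowered.

The second part shows that knowledge of the norm cannot be dispensed with. We construct smooth, strongly convex problems with additive noise for which attaining the Gaussian rate without knowing $H$ is NP-hard. The obstruction is purely computational, since with unlimited computation the norm is not needed. The two parts match quantitatively: if $H$ is known up to a factor $\kappa$, then $C\kappa\NG(r,k)$ scenarios suffice for an efficient procedure, while $\frac{c\kappa}{\log\kappa}\NG(r,k)$ do not.

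\vspace{0.5em}
\noindent{\bf Plan of the article.}
Section \ref{sec:main} states the two theorems, describes the procedure, and discusses earlier work. Applications are in Section \ref{sec:applications}. Section \ref{sec:pruning} prepares a probabilistic tool. The upper bound is proved in Section \ref{sec:proof.main} and the lower bound in Section \ref{sec:proof.lower}. Section \ref{sec:concluding} collects three remarks.

\section{Main results}
\label{sec:main}

\subsection{Difficulties caused by local assumptions}

Means of random vectors can be estimated efficiently at the Gaussian rate \cite{Hopkins}, so it is tempting to run gradient descent with such an estimator in place of $\nabla f$. The analysis of this approach needs a bound on the covariance of $\nabla F(x,\xi)$ at every point that is visited. In contrast, \eqref{eq:NG} involves only the covariance at $x^\ast$.

The difference is substantial. In Example \ref{ex:PO}, take exponential utility, $Y=0$ and a standard Gaussian $X$. Then $x^\ast=0$ and $H=\Sigma=\Id$. At a point $x$, the gradient of $f$ has squared length $\|x\|^2e^{\|x\|^2}$, whereas $\nabla F(x,\xi)$ has variance $e^{2\|x\|^2}$ in every direction orthogonal to $x$. The guarantee of a mean estimator is therefore void unless $N$ is exponential in $\|x\|^2$.

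The tournament avoids this difficulty because it is analyzed on a small sphere around $x^\ast$, and convexity takes care of all points outside. We need an efficient procedure that admits the same kind of analysis.

\subsection{Recovering Gaussian rates in polynomial time}

From now on $\X$ is convex and compact, $F(\cdot,\xi)$ is real-valued and convex, $F(x,\xi)$ is integrable for $x\in\X$, and $x^\ast$ solves \eqref{eq:SO}. An unbounded set of actions should be intersected with a ball known to contain $x^\ast$; the radius of that ball affects only the running time, and only logarithmically.

We fix a positive definite matrix $H$ and put $\|z\|:=\ip{Hz}z^{1/2}$. In smooth problems $H$ will be the Hessian, but no Hessian has to exist. The letters $C,C_0,C_1$ denote absolute constants.

\begin{assumption}[Noise at the optimizer]
\label{ass:noise}
There is a square integrable random vector $g=g(\xi)$ such that, for all $x\in\X$,
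\[F(x,\xi)\geq F(x^\ast,\xi)+\ip g{x-x^\ast}
\quad\text{and}\quad \ip{\E[g]}{x-x^\ast}\geq0.\]
\end{assumption}

If $F(\cdot,\xi)$ is almost surely differentiable at $x^\ast$, one takes $g=\nabla F(x^\ast,\xi)$. The second inequality then follows from optimality and monotone convergence of difference quotients. Let $\Sigma$ be the covariance matrix of $g$, define $\sigma^2$ and $\NG$ by \eqref{eq:NG}, and set
\[\zeta:=g-\E[g],\qquad D(x,\xi):=F(x,\xi)-F(x^\ast,\xi)-\ip\zeta{x-x^\ast}.\]
The function $D(\cdot,\xi)$ is convex, vanishes at $x^\ast$, has mean $f-f(x^\ast)$, and satisfies
\begin{equation}
\label{eq:D.positive}
D(x,\xi)\geq\ip{\E[g]}{x-x^\ast}\geq0\qquad\text{for }x\in\X.
\end{equation}

The second assumption says that $f$ has grown by $\mu r^2$ at distance $r$ from $x^\ast$, and that this growth is not due to rare scenarios alone.

\begin{assumption}[Curvature at scale $r$]
\label{ass:curv}
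There are $\mu>0$ and $L\geq1$ with the following property. For every $x\in\X$ with $\|x-x^\ast\|=r$ there is a random affine function $\ell_x=\ell_x(\cdot,\xi)$ on $\R^d$ such that
\begin{enumerate}[(a)]
\item $\ell_x(\cdot,\xi)\leq D(\cdot,\xi)$ on $\X$, for every value of $\xi$;
\item $\E[\ell_x(x)]\geq\mu r^2$;
\item $\E[\ell_x(z)^2]\leq L\mu^2r^4$ for all $z\in\R^d$ with $\|z-x^\ast\|\leq r$.
\end{enumerate}
\end{assumption}

Only a minorant of $D$ is required to have moments. Since $D\geq0$, the minorant may be set to zero on inconvenient scenarios.

\vspace{0.5em}
\begin{quote}
In the portfolio problem, $g=-U'(Y+\ip X{x^\ast})X$ and one may take $H=\E[X\otimes X]$. Write $t_z=\ip X{z-x^\ast}$. If $-U''\geq1$, then $D(z,\xi)\geq\frac12t_z^2\geq t_xt_z-\frac12t_x^2$. The last expression is a suitable $\ell_x(z)$ as soon as the $L_4$ and $L_2$ norms of linear forms of $X$ are equivalent. For a general $U$, one restricts it to an event on which $-U''$ is bounded below.
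\end{quote}
\vspace{0.5em}

The procedure is given $r$, $\mu$, an integer $k\geq1$, a number $\kappa\geq1$, and a Euclidean norm $|\cdot|$ such that
\begin{equation}
\label{eq:kappa}
|z|\leq\|z\|\leq\sqrt\kappa\,|z|\qquad\text{for all }z\in\R^d.
\end{equation}
The tournament of \cite{BM} is defined in terms of $\|\cdot\|$ itself, which corresponds to $\kappa=1$. To describe the prediction error, let
\[\beta:=\max\Big\{\mu r^2,\ \sup_{x\in\X,\ \|x-x^\ast\|\leq2r}\big(f(x)-f(x^\ast)-\ip{\E[g]}{x-x^\ast}\big)\Big\}.\]
For smooth $f$ this is of order $r^2$, also when $x^\ast$ lies on the boundary of $\X$.

\begin{theorem}[Gaussian rates in polynomial time]
\label{thm:upper}
There is an absolute constant $C$ for which the following is true. Let Assumptions \ref{ass:noise} and \ref{ass:curv} and \eqref{eq:kappa} hold, and let
\begin{equation}
\label{eq:sample.size}
N\geq C\max\Big\{\frac{\kappa}{\mu^2}\NG(r,k),\ L\kappa k,\ Ld\log(2L)\Big\}.
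\end{equation}
An adversary may inspect the sample and replace up to $k$ of the functions $F(\cdot,\xi_i)$ by arbitrary real-valued convex functions.
\begin{enumerate}[(a)]
\item With probability at least $1-3e^{-k}$, the procedure of Section \ref{sec:procedure} stops after solving at most $Ck$ convex programs in $(N+1)d$ variables, and returns $\widetilde x_N\in\X$ with
\[\|\widetilde x_N-x^\ast\|\leq r.\]
\item Given $N$ further scenarios, uncorrupted and independent of the first phase, a polynomial-time second phase returns $\widehat x_N\in\X$ such that, with probability at least $1-5e^{-k}$,
\[\|\widehat x_N-x^\ast\|\leq2r\quad\text{and}\quad f(\widehat x_N)\leq f(x^\ast)+40\beta.\]
\end{enumerate}
If the functions $\ell_x$ are deterministic, the last term in \eqref{eq:sample.size} may be omitted.
\end{theorem}

\begin{remark}[Running time]
We use the standard oracle model of convex optimization. The set $\X$ has a separation oracle and lies between two balls of known radii, and values and subgradients of the observed functions are available on $\X$. We count oracle calls, real arithmetic operations and spectral decompositions. Each program has to be solved only up to an additive error $\mu r^2/1000$. The ellipsoid method \cite{NY} does this in time polynomial in $N$, $d$, the logarithm of the ratio of the radii, and $\log(2+V/(\mu r^2))$, where $V$ bounds the oscillation of the objective.
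\end{remark}

\subsection{What to expect when the norm is unknown}

The factor $\kappa$ in \eqref{eq:sample.size} has no statistical meaning: Remark \ref{rem:norm.free} gives an inefficient estimator that uses no norm and behaves as if $\kappa=1$. For efficient procedures the factor is necessary, up to $\log\kappa$.

\begin{theorem}[The price of an unknown Hessian]
\label{thm:lower}
Let $\kappa\geq5$ and $n\geq1$ be integers. There are integers $d\leq(288n\kappa^2)^2$, $N=d^{3/2}$ and $k\geq 1$, a radius $r\in(0,1)$, a Euclidean ball $\X\subseteq\R^d$, and a finite family of problems with costs
\[F(x,\xi)=\Phi(x)+\ip\xi x,\]
each of which has the following properties with $H=\nabla^2\Phi(x^\ast)$:
\begin{enumerate}[(i)]
\item $\Phi$ is twice continuously differentiable and $\kappa^{-1}\Id\preceq\nabla^2\Phi\preceq\Id$;
\item the ball $\{x:\|x-x^\ast\|\leq r\}$ lies in $\X$, and $\nabla^2\Phi=H$ on that ball;
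\item $\displaystyle N\geq\frac{\kappa}{448\log\kappa}\max\{\NG(r,k),\,\kappa k,\,d\}$.
\end{enumerate}
Say that a randomized algorithm \emph{succeeds} on a problem if, given $\xi_1,\dots,\xi_N$, it returns $\widehat x$ such that $\|\widehat x-x^\ast\|\leq r$ with probability at least $1-3e^{-k}$.
\begin{enumerate}[(a)]
\item An algorithm that succeeds on the whole family, and accesses $\Phi$ by querying $(\Phi,\nabla\Phi,\nabla^2\Phi)$ at points of $\X$, needs at least $e^n$ queries in the worst case.
\item Every Boolean formula in $n$ variables with exactly one satisfying assignment describes a member of the family, in such a way that $\Phi$, $\nabla\Phi$ and $\nabla^2\Phi$ can be evaluated exactly at rational points of $\X$ in polynomial time. Let $\kappa$ be a constant or a fixed power of $n$. If a polynomial-time algorithm that is also given the formula succeeds on all these members, for all large $n$, then $\mathrm{NP}=\mathrm{RP}$.
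\end{enumerate}
\end{theorem}

No scenario is corrupted here. The problems satisfy all the assumptions of \cite[Theorem 2.9]{BM}, with a deterministic Hessian. Taking $\kappa$ to be a large constant shows that, unless $\mathrm{NP}=\mathrm{RP}$, no efficient procedure achieves the guarantee of that theorem without being told the norm. Taking $\kappa$ to be a large power of $n$ shows that the loss in sample size is then at least of order $d^{1/4-\eta}$, for any fixed $\eta>0$. The same conclusions hold for the prediction error, because (ii) and convexity imply that $f(x)>f(x^\ast)+r^2/2$ whenever $\|x-x^\ast\|>r$.

The problems also satisfy \eqref{eq:kappa} with $|\cdot|=\kappa^{-1/2}\|\cdot\|_2$, and Assumption \ref{ass:curv} with absolute constants (Corollary \ref{cor:deterministic}). Thus Theorem \ref{thm:upper} solves them efficiently from $CN\log\kappa$ scenarios.

\subsection{The procedure}
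\label{sec:procedure}

After a linear change of variables, $|\cdot|$ is the standard Euclidean norm. Put
\[\eps:=\frac{C_1k}N,\qquad C_1:=C_0+1,\]
where $C_0$ is the integer from Lemma \ref{lem:pruning}. For weights $w\in[0,\frac1N]^N$ and vectors $\Delta=(\Delta_1,\dots,\Delta_N)$ in $\R^d$, define
\[B_w(\Delta):=\Big(\sum_{i=1}^Nw_i\,\Delta_i\otimes\Delta_i\Big)^{1/2},
\qquad S_w(\Delta):=\frac{\tr B_w(\Delta)}{\sqrt\eps}.\]
The trace of $B_w(\Delta)$ is the nuclear norm of the matrix with columns $\sqrt{w_i}\Delta_i$. Hence the \emph{spread} $S_w$ is a seminorm in $\Delta$ and is non-decreasing in $w$.

Start with $w_i=1/N$ for all $i$.

\begin{enumerate}[(Step 1)]
\item Find $x,x_1,\dots,x_N\in\X$ that minimize, up to an error $\mu r^2/1000$, the convex function
\begin{equation}
\label{eq:program}
\sum_{i=1}^Nw_iF(x_i,\xi_i)+\frac{\mu r}{10}\,S_w(\Delta),\qquad\Delta_i:=x_i-x.
\end{equation}
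\item If $S_w(\Delta)\leq6r$, stop and return $\widetilde x_N:=x$.
\item Otherwise, for each $i$ with $w_i>0$ compute the \emph{score}
\[\lambda_i:=\ip{B_w(\Delta)^+\Delta_i}{\Delta_i},\]
where $B^+$ is the pseudo-inverse. Multiply each such $w_i$ by $1-\lambda_i/\max_j\lambda_j$ and go back to Step 1. Abort if the total weight has fallen below $1-2\eps$.
\end{enumerate}

Each pass through Step 3 sets one more weight to zero, so at most $2C_1k+1$ programs are solved.

If $x^\ast$ lies on the boundary of $\X$, a small estimation error does not imply a prediction error of order $r^2$. The second phase deals with this by a tournament among at most $2k$ of the actions $x_i$ from the last program.

\begin{enumerate}[(Step 1)]
\setcounter{enumi}{3}
\item Draw $2k$ indices independently and uniformly from $\{1,\dots,N\}$. Let $\mathcal Y$ be the set of the corresponding actions $x_i$ that satisfy $|x_i-x|\leq r/\sqrt\kappa$.
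\item Form $100k$ disjoint blocks of $\lfloor N/(100k)\rfloor$ new scenarios each, and let $\widehat f_j$ be the mean of $F$ on block $j$. Return
\[\widehat x_N\in\operatorname*{argmin}_{y\in\mathcal Y}\ \max_{y'\in\mathcal Y}\ \operatorname*{median}_j\big(\widehat f_j(y)-\widehat f_j(y')\big).\]
\end{enumerate}

\subsection{Related literature}

Median-of-means tournaments are due to Lugosi and Mendelson \cite{LMmean,LMtour}. The formulation of our problem, and the splitting into a quadratic and a multiplier term, follow \cite{BM}. For mean estimation, the first efficient procedure with Gaussian rates is due to Hopkins \cite{Hopkins}; see also \cite{CFB,DL,DKP,HLZ}. Efficient procedures for linear regression, which use the special structure of that problem, appear in \cite{CHKRT,Depersin,PJL}.

For general convex costs, the efficient methods of Hsu and Sabato \cite{HS} and of Davis, Drusvyatskiy, Xiao and Zhang \cite{DDXZ} amplify confidence by repetition, so that $k$ multiplies the total variance. Methods based on robust or clipped gradients \cite{Das,Sever,GLZW,PSBR} assume bounds on the gradient noise throughout the domain. Recently, Zhang et al.\ \cite{Zhang} obtained the additive dependence on trace and confidence for Lipschitz objectives. They assume noise bounds at every query point and allow unrestricted computation. Jiang and Pananjady \cite{JP} study instance-dependent finite-sample guarantees for smooth, strongly convex problems. We know of no earlier polynomial-time procedure that attains \eqref{eq:NG} for general convex costs under assumptions made only near $x^\ast$.

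The closest algorithmic precedent is the work of Charikar, Steinhardt and Valiant \cite{CSV}. They give each sample its own parameter, use a trace penalty, and alternate with outlier removal. Their bounds involve the largest spectral norm of the centred gradients over the whole domain. Scenario-wise actions are classical in stochastic programming \cite{RW}, and the reweighting invariant we use is the usual one for filtering algorithms \cite{CSV,DKP}. What is new is the analysis of the centred program \eqref{eq:program} and its scores (Lemma \ref{lem:dichotomy}), together with a curvature bound that survives perturbations of small nuclear norm (Lemma \ref{lem:event}).

As for lower bounds, \cite{CHKRT} gives evidence of barriers within the median-of-means framework. Adil, B{\l}asiok, Chen and Sridharan \cite{ABCS} give statistical query and low-degree evidence that efficient regression from corrupted data must pay for the condition number. Theorem \ref{thm:lower} concerns uncorrupted data and arbitrary algorithms, but uses a specially designed cost. Its proof combines the familiar device of hiding a direction from an oracle \cite{NY} with list decoding \cite{GS} and the theorem of Valiant and Vazirani \cite{VV}.

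\section{Applications}
\label{sec:applications}

Throughout this section $\kappa=1$.

\subsection{Smooth problems}

We first treat the setting of \cite{BM}. Let $A:=\nabla^2F(x^\ast,\xi)$, assume that $H:=\E[A]$ is non-degenerate, and put
\[\mathcal E(z):=\sup_{t\in[0,1]}\big|\big\langle\big(\nabla^2F(x^\ast+t(z-x^\ast),\xi)-A\big)(z-x^\ast),z-x^\ast\big\rangle\big|.\]

\begin{corollary}
\label{cor:smooth}
Let $F(\cdot,\xi)$ be convex and twice continuously differentiable on a convex set containing both $\X$ and $\mathcal B:=\{z\in\R^d:\|z-x^\ast\|\leq r_0\}$, and let $\nabla F(x,\xi)$ be square integrable for $x\in\X$. Assume that, for some $L_0\geq1$, all $u\in\R^d$ and all $z\in\mathcal B$,
\[\E[\ip{Au}u^2]\leq L_0\|u\|^4
\quad\text{and}\quad
\P\Big[\mathcal E(z)>\frac{\|z-x^\ast\|^2}8\Big]\leq\frac1{200L_0}.\]
Then, for $r\leq r_0/2$, Theorem \ref{thm:upper} applies with $\mu=1/8$ and $L=CL_0^2$.
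\end{corollary}

The two displayed conditions are Assumptions 2.5 and 2.7(b) of \cite{BM}. Choosing $k$ proportional to $N\min\{1,r^2/\sigma^2\}$ gives, up to constants, both conclusions of \cite[Theorem 2.9]{BM} in polynomial time. The threshold $d\log(2d)$ is replaced by $d$. The H\"older condition on the Hessian, and the additional threshold that comes with it, are not needed.

Apart from the boundedness of $\X$, we ask for more than \cite{BM} in one respect: the condition on $\mathcal E$ is imposed on $\mathcal B$ rather than on $\mathcal B\cap\X$. This makes no difference if $\mathcal B\subseteq\X$. The specific problems considered in \cite{BM} are treated below for arbitrary convex constraints.

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Translate so that $x^\ast=0$. Let $p:=1/(200L_0)$ and
\[D_0(z):=F(z,\xi)-F(0,\xi)-\ip{\nabla F(0,\xi)}z\geq0.\]
Then $D_0\leq D$ on $\X$, and Taylor's formula gives $|D_0(z)-\frac12\ip{Az}z|\leq\frac12\mathcal E(z)$. For $\|z\|\leq2r$, Markov's inequality gives $\P[\frac12\ip{Az}z>29L_0r^2]\leq p$. Hence $\P[D_0(z)>Kr^2]\leq2p$ with $K:=30L_0$.

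Fix $x\in\X$ with $\|x\|=r$ and let $b:=\nabla D_0(x)$. By convexity, $\pm\ip bz\leq D_0(x\pm z)$ whenever $\|z\|=r$. Therefore $Z:=H^{-1/2}b$ satisfies $\P[|\ip Zu|>Kr]\leq4p$ for all Euclidean unit vectors $u$. With $\tau:=Kr/\sqrt p$, it follows that $\E[\min\{\ip Zu^2,\tau^2\}]\leq5p\tau^2$. Lemma \ref{lem:factorization} below provides $\theta=\theta(\xi)\in[0,1]$ with
\[\E[1-\theta]\leq40p\quad\text{and}\quad\E[\theta\,b\otimes b]\preceq40K^2r^2H.\]

Set $\theta':=\theta1_{\{\mathcal E(x)\leq r^2/8\}}$ and $\ell_x(z):=\theta'(D_0(x)+\ip b{z-x})$. This is a minorant of $D$ on $\X$. Since $\E[1-\theta']\leq41p\leq1/(4L_0)$, the Cauchy--Schwarz inequality gives $\E[\theta'\ip{Ax}x]\geq r^2/2$. Thus $\E[\ell_x(x)]\geq r^2/4-r^2/16\geq r^2/8$. Finally, for $\|z\|\leq r$ the $L_2$ norm of $\ell_x(z)$ is at most $\sqrt{L_0}\,r^2+2\sqrt{40}\,Kr^2$.
\end{proof}

The next statement is an efficient version of \cite[Theorem 2.13]{BM}. It includes mean estimation and ridge regression, and its sample size does not involve $d$.

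\begin{corollary}
\label{cor:deterministic}
Let Assumption \ref{ass:noise} hold with $g=\nabla F(x^\ast,\xi)$, and let $\nabla^2F(z,\xi)\succeq mH$ for all $z\in\X$ with $\|z-x^\ast\|\leq r$, where $m>0$. Then Theorem \ref{thm:upper} applies with $\mu=3m/8$, $L=3$ and deterministic $\ell_x$.
\end{corollary}

\begin{proof}
Let $x^\ast=0$. By convexity, $D(z,\xi)\geq\frac m2\|z\|\min\{\|z\|,r\}\geq\frac m2(r\|z\|-r^2/4)$ on $\X$. Take $\ell_x(z):=\frac m2(\ip{Hx}z-r^2/4)$.
\end{proof}

\subsection{Linear and median regression}

In the remaining applications $\xi=(X,Y)$, the matrix $H:=\E[X\otimes X]$ is non-degenerate, and
\[\E[\ip Xz^4]\leq L_X\|z\|^4\qquad\text{for all }z\in\R^d.\]
We write $t_z:=\ip X{z-x^\ast}$. The second part of the next corollary concerns a non-differentiable cost, to which \cite{BM} does not apply.

\begin{corollary}
Let $e:=Y-\ip X{x^\ast}$.
\begin{enumerate}[(a)]
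\item Let $F(x,\xi)=\frac12(Y-\ip Xx)^2$ and let $eX$ be square integrable. Then Theorem \ref{thm:upper} applies for every $r>0$, with $\mu=1/2$ and $L=9L_X$.
\item Let $F(x,\xi)=|Y-\ip Xx|$. Assume that $e$ has a conditional density $p(\cdot\,|X)$ that is at least $m>0$ on $[-1,1]$. If $r^2\leq1/(2L_X)$, then Theorem \ref{thm:upper} applies with $\mu=m/2$ whenever $N\geq CL_X(d+k)/(mr)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\ell_x(z):=t_xt_z-\frac12t_x^2\leq\frac12t_z^2\leq D(z,\xi)$. Its $L_2$ norm is at most $\frac32\sqrt{L_X}\,r^2$ when $\|z-x^\ast\|\leq r$.

For (b), take $g:=-\sign(e)X$. Then $\Sigma\preceq H$ and $D(z,\xi)\geq2(t_z\sign(e)-|e|)_+$. Let $\theta:=m/p(e|X)$ if $|t_x|\leq1$ and $e$ lies strictly between $0$ and $t_x$, and let $\theta:=0$ otherwise. Put $\ell_x(z):=2\theta(t_z\sign(e)-|e|)$. Integrating first over $e$,
\begin{align*}
\E[\ell_x(x)]&=m\E[t_x^21_{\{|t_x|\leq1\}}]\geq m(r^2-L_Xr^4)\geq mr^2/2,\\
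\E[\ell_x(z)^2]&\leq4m\E[|t_x|(|t_z|+|t_x|)^2]\leq16m\sqrt{L_X}\,r^3.
\end{align*}
Thus $L=64\sqrt{L_X}/(mr)$ is admissible. It remains to use $L\log(2L)\leq2L^2$.
\end{proof}

\subsection{Portfolio optimization}

In Example \ref{ex:PO}, let $U$ be twice continuously differentiable with $U''<0$, and put $W:=Y+\ip X{x^\ast}$. Choose $M$ such that $\P[|W|>M]\leq1/(8L_X)$, and let $m:=\min_{|t|\leq M+1}(-U''(t))$.

\begin{corollary}
If $U'(W)X$ is square integrable and $r^2\leq1/(8L_X)$, then Theorem \ref{thm:upper} applies with $\mu=m/4$ and $L=36L_X$.
\end{corollary}

\begin{proof}
If $|W|\leq M$, the convex function $t\mapsto U(W)+U'(W)t-U(W+t)$ vanishes at $0$ together with its derivative, and has second derivative at least $m$ on $[-1,1]$. It therefore dominates the Huber function $m\sup_{|y|\leq1}(yt-y^2/2)$. Hence
\[\ell_x(z):=m1_E\big(t_xt_z-\tfrac12t_x^2\big),\qquad E:=\{|W|\leq M,\ |t_x|\leq1\},\]
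is a minorant of $D$. As $\P[E^c]\leq1/(4L_X)$, the Cauchy--Schwarz inequality gives $\E[t_x^21_E]\geq r^2/2$. Moreover, $\E[\ell_x(z)^2]\leq\frac94m^2L_Xr^4$ when $\|z-x^\ast\|\leq r$.
\end{proof}

The norm used here depends only on the second moments of the price increments, not on $x^\ast$. No third derivative of $U$ is involved. In particular, for exponential utility the threshold is linear in $d$, whereas it is $d^{3/2}$ in \cite[Corollary 2.10]{BM}.

\section{On pruning a sample of heavy-tailed random vectors}
\label{sec:pruning}

In this section $|\cdot|$ is the standard Euclidean norm. The following lemma is a form of the stability results of \cite{DKP,HLZ}. We prove it in order to have the exact version needed later.

\begin{lemma}
\label{lem:pruning}
There is an absolute integer $C_0\geq2$ with the following property. Let $Z_1,\dots,Z_N$ be independent copies of a square integrable random vector $Z$. Let $k\in[1,N]$ be real and set
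\[s^2:=\lambda_{\max}(\E[Z\otimes Z])+\E[|Z|^2]/k.\]
With probability at least $1-2e^{-k}$ there is $I\subseteq\{1,\dots,N\}$ with $|I^c|\leq C_0k$ and
\[\frac1N\sum_{i\in I}Z_i\otimes Z_i\preceq C_0^2s^2\,\Id,\]
and such that, if $\E[Z]=0$, also $|\frac1N\sum_{i\in I}Z_i|\leq C_0s\sqrt{k/N}$.
\end{lemma}

The passage from single directions to a bound on the whole matrix is an argument in the style of the Nikishin--Maurey factorization theorems. The Gaussian rounding it uses appears in robust estimation in \cite{DL}.

\begin{lemma}
\label{lem:factorization}
Let $Z$ be square integrable, let $p,\tau>0$, and assume that $\E[\min\{\ip Zu^2,\tau^2\}]\leq p\tau^2$ for all unit vectors $u$. Then there is a random variable $\theta\in[0,1]$, which is a function of $Z$, with
\[\E[1-\theta]\leq8p\quad\text{and}\quad\E[\theta\,Z\otimes Z]\preceq8p\tau^2\,\Id.\]
\end{lemma}

\begin{proof}
For every $u\in\R^d$ we have $\E[\min\{\ip Zu^2,\tau^2\}]\leq(1+|u|^2)p\tau^2$. Let $M\succeq0$ have trace one, and let $G$ be a centred Gaussian vector with covariance $M$, independent of $Z$. Given $Z$, the event $\ip ZG^2\geq\ip{MZ}Z$ has probability at least $1/4$. Thus
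\[\E[\min\{\ip{MZ}Z,\tau^2\}]\leq4\E[\min\{\ip ZG^2,\tau^2\}]\leq8p\tau^2.\]

Let $\Theta$ be the set of $[0,1]$-valued functions $\theta$ of $Z$ with $\E[1-\theta]\leq8p$. By the last display, the indicator $\theta_M$ of $\{\ip{MZ}Z\leq\tau^2\}$ belongs to $\Theta$ and satisfies $\E[\theta_M\ip{MZ}Z]\leq8p\tau^2$. The set $\Theta$ is convex and weak$^\ast$ compact in $L_\infty$, and $(\theta,M)\mapsto\E[\theta\ip{MZ}Z]$ is bilinear and separately continuous. By the minimax theorem, a single $\theta\in\Theta$ works for all $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pruning}]
We may assume that $s>0$. Put $\tau:=s\sqrt{N/k}$, so that
\[s\sqrt{k/N}=s^2/\tau=\tau k/N,\]
and let $\psi(t):=\max\{-\tau,\min\{t,\tau\}\}$. Each of the functions $h=\psi$ and $h=\psi^2/\tau$ is $2$-Lipschitz and satisfies $|h(t)|\leq\min\{|t|,\tau\}$. Set
\[\Gamma_h:=\sup_{|u|=1}\Big|\frac1N\sum_{i=1}^Nh(\ip{Z_i}u)-\E[h(\ip Zu)]\Big|.\]
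Symmetrization and contraction give $\E[\Gamma_h]\leq C(\E[|Z|^2]/N)^{1/2}\leq Cs^2/\tau$. By Talagrand's concentration inequality, with probability at least $1-e^{-k}$,
\[\Gamma_h\leq2\E[\Gamma_h]+C\big(s\sqrt{k/N}+\tau k/N\big);\]
see \cite[Chapters 11 and 12]{BLM} for these tools.

For unit vectors $u$ we have $\E[\psi(\ip Zu)^2]\leq s^2$. Since $|t-\psi(t)|\leq t^2/\tau$, we also have $|\E[\psi(\ip Zu)]|\leq s^2/\tau$ when $Z$ is centred. Hence, with probability at least $1-2e^{-k}$, all unit vectors $u$ satisfy
\[\frac1N\sum_{i=1}^N\psi(\ip{Z_i}u)^2\leq Cs^2
\quad\text{and, if $\E[Z]=0$,}\quad
\frac1N\sum_{i=1}^N\psi(\ip{Z_i}u)\leq\frac{Cs^2}\tau.\]

Apply Lemma \ref{lem:factorization} to the empirical distribution with $p=Ck/N$, and let $I:=\{i:\theta_i\geq1/2\}$. Then $|I^c|\leq16Ck$ and $\frac1N\sum_{i\in I}Z_i\otimes Z_i\preceq16Cs^2\Id$. If $Z$ is centred, then for every unit vector $u$,
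\[\frac1N\sum_{i\in I}\ip{Z_i}u\leq\frac1N\sum_{i=1}^N\psi(\ip{Z_i}u)+\frac{\tau|I^c|}N+\frac1{N\tau}\sum_{i\in I}\ip{Z_i}u^2\leq\frac{33Cs^2}\tau.\qedhere\]
\end{proof}

\section{Proof of the upper bound}
\label{sec:proof.main}

We prove Theorem \ref{thm:upper}. Translating $\X$ and dividing $F$ by $\mu$, we may assume that $x^\ast=0$ and $\mu=1$. As in Section \ref{sec:procedure}, $|\cdot|$ is the standard Euclidean norm, so $\Id\preceq H\preceq\kappa\Id$. By \eqref{eq:sample.size}, the number $L\kappa\eps$ is smaller than any prescribed absolute constant once $C$ is large enough.

For weights $w$ and actions $x,x_1,\dots,x_N\in\X$, write $\Delta_i:=x_i-x$ and
\[\sum_iw_i\big(F(x_i,\xi_i)-F(0,\xi_i)\big)
=\sum_iw_iD(x_i,\xi_i)+\sum_iw_i\ip{\zeta_i}{x_i}=:Q_w+M_w.\]
We refer to $Q_w\geq0$ as the quadratic term and to $M_w$ as the multiplier term. Let $\mathcal W$ be the set of all $w\in[0,\frac1N]^N$ with $\sum_iw_i\geq1-3\eps$.

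\begin{lemma}
\label{lem:event}
With probability at least $1-3e^{-k}$, whatever the adversary does, there is a set $I$ of uncorrupted indices with $|I^c|\leq\eps N$ and the following property. For every $w\in\mathcal W$ supported in $I$ and all $x,x_1,\dots,x_N\in\X$,
\begin{align}
\label{eq:quadratic}
Q_w&\geq\frac{r\|x\|}4-\frac{rS_w(\Delta)}{1000}\qquad\text{if }\|x\|\geq r,\\
\label{eq:multiplier}
|M_w|&\leq\frac{r}{1000}\big(\|x\|+S_w(\Delta)\big).
\end{align}
\end{lemma}

Both estimates use the duality between the operator norm and the nuclear norm. Since $H\preceq\kappa\Id$, that duality gives, for vectors $y_i\in\R^d$ and $a\geq0$,
\begin{equation}
\label{eq:duality}
\sum_iw_i\,y_i\otimes y_i\preceq a^2H
\quad\Longrightarrow\quad
\Big|\sum_iw_i\ip{y_i}{\Delta_i}\Big|\leq a\sqrt{\kappa\eps}\,S_w(\Delta).
\end{equation}

\subsection{The quadratic term}

We show that, with probability at least $1-e^{-k}$, the original sample satisfies \eqref{eq:quadratic} for all $w\in\mathcal W$. It is enough to treat $\|x\|=r$. Indeed, multiplying $x,x_1,\dots,x_N$ by $t=r/\|x\|\leq1$ keeps them in $\X$ and multiplies the spread by $t$, while $D(tx_i,\xi_i)\leq tD(x_i,\xi_i)$ by convexity.

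Fix $y\in\X$ with $\|y\|=r$, and write $\ell_y(z)=a+\ip b{z-y}$. Assumption \ref{ass:curv} gives
\[\E[a]\geq r^2,\qquad\E[a^2]\leq Lr^4,\qquad\E[b\otimes b]\preceq Lr^2H,\]
where the last bound follows from $2\ip bz=\ell_y(z)-\ell_y(-z)$. The truncated variable $a':=\min\{a_+,Lr^2\}$ satisfies $a'\geq a-a^2/(4Lr^2)$, so $\E[a']\geq3r^2/4$. By Chernoff's inequality,
\begin{equation}
\label{eq:net.a}
\frac1N\sum_{i=1}^Na_i'\geq\frac{r^2}2
\end{equation}
with probability at least $1-\exp(-N/(24L))$.

Let $k':=N/(16C_0L)$, which is at least $d$. Apply Lemma \ref{lem:pruning} to $H^{-1/2}b$ with $k'$ in place of $k$. With probability at least $1-2e^{-k'}$, there is a set $J$ with
\begin{equation}
\label{eq:net.b}
\frac{|J^c|}N\leq\frac1{16L}\quad\text{and}\quad\frac1N\sum_{i\in J}b_i\otimes b_i\preceq2C_0^2Lr^2H.
\end{equation}

The set $\{y\in\X:\|y\|=r\}$ contains a $\rho$-cover with respect to $\|\cdot\|$, for $\rho:=r/(12C_0\sqrt L)$, of cardinality at most $(25C_0\sqrt L)^d$. By \eqref{eq:sample.size}, we have $3(25C_0\sqrt L)^de^{-k'}\leq e^{-k}$. So, with probability at least $1-e^{-k}$, both \eqref{eq:net.a} and \eqref{eq:net.b} hold at every point of the cover.

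Work on this event. Given $x\in\X$ with $\|x\|=r$, pick $y$ in the cover with $\|x-y\|\leq\rho$. Put $\theta_i:=a_i'/a_i$ if $i\in J$ and $a_i>0$, and $\theta_i:=0$ otherwise. As $\theta_i\in[0,1]$ and $D\geq0$, we have $D(\cdot,\xi_i)\geq\theta_i\ell_y(\cdot,\xi_i)$ on $\X$. Therefore
\[Q_w\geq\sum_{i\in J}w_ia_i'+\sum_iw_i\ip{\theta_ib_i}{x-y}+\sum_iw_i\ip{\theta_ib_i}{\Delta_i}.\]
The first sum is at least $\frac{r^2}2-Lr^2(\frac1{16L}+3\eps)\geq\frac{3r^2}8$. By \eqref{eq:net.b} and the Cauchy--Schwarz inequality, the second is at least $-C_0\sqrt{2L}\,r\rho\geq-r^2/8$. By \eqref{eq:duality}, the third is at least
\[-C_0\sqrt{2L\kappa\eps}\;rS_w(\Delta)\geq-\frac{rS_w(\Delta)}{1000}.\]
This proves \eqref{eq:quadratic}.

If the minorants are deterministic, no cover is needed. Taking $y=x$ and using \eqref{eq:duality} gives $Q_w\geq(1-3\eps)r^2-\sqrt{L\kappa\eps}\,rS_w(\Delta)$ for every sample. The last term of \eqref{eq:sample.size} is not used anywhere else.

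\subsection{The multiplier term}

Apply Lemma \ref{lem:pruning} to $Z=H^{-1/2}\zeta$. Here $s^2k=r^2\NG(r,k)$, so \eqref{eq:sample.size} implies that $s\sqrt{\kappa\eps}\leq r\sqrt{C_1/C}$. Let $I_0$ be the set that the lemma provides with probability at least $1-2e^{-k}$, and let $I$ consist of its uncorrupted elements. Then $|I^c|\leq(C_0+1)k=\eps N$.

Let $w\in\mathcal W$ be supported in $I$. The numbers $\frac1N-w_i$ lie in $[0,\frac1N]$ and have sum at most $3\eps$. The Cauchy--Schwarz inequality thus gives
\[\Big|\sum_iw_iZ_i\Big|\leq\Big|\frac1N\sum_{i\in I_0}Z_i\Big|+\Big|\sum_{i\in I_0}\Big(\frac1N-w_i\Big)Z_i\Big|\leq3C_0s\sqrt\eps.\]
Writing $x_i=x+\Delta_i$ and using \eqref{eq:duality}, we obtain
\[|M_w|\leq3C_0s\sqrt\eps\,\|x\|+C_0s\sqrt{\kappa\eps}\,S_w(\Delta).\]
For large $C$ this implies \eqref{eq:multiplier}, and Lemma \ref{lem:event} is proved. \qed

\subsection{Estimation error}

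The rest of the proof of part (a) is deterministic. Fix a sample, and a set $I$, as in Lemma \ref{lem:event}.

\begin{lemma}
\label{lem:dichotomy}
Let $w\in[0,\frac1N]^N$ be such that $w1_I\in\mathcal W$, and let $x,x_1,\dots,x_N$ be as in Step 1. Write $S:=S_w(\Delta)$ and $Q:=\sum_{i\in I}w_iD(x_i,\xi_i)$.
\begin{enumerate}[(a)]
\item If $S\leq6r$, then $\|x\|<r$ and $Q\leq r^2/8$.
\item If $S>6r$, then $\sum_{i\notin I}w_i\lambda_i>\frac23\sum_iw_i\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R:=\max\{\|x\|,r\}$ and $S':=S_{w1_{I^c}}(\Delta)\leq S$. Consider the competitor in \eqref{eq:program} that replaces $x$, and every $x_i$ with $i\in I$, by $x^\ast=0$, and leaves the other $x_i$ unchanged. Its deviations are $(\Delta_i+x)1_{\{i\notin I\}}$. The total weight outside $I$ is at most $\eps$, so its spread is at most $S'+|x|\leq S'+R$.

The costs of the scenarios outside $I$ are the same for both points, and cancel. Hence
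\[\sum_{i\in I}w_i\big(F(x_i,\xi_i)-F(0,\xi_i)\big)+\frac r{10}S\leq\frac r{10}(S'+R)+\frac{r^2}{1000}.\]
Apply \eqref{eq:multiplier} to the weights $w1_I$, whose spread is at most $S$. This gives
\begin{equation}
\label{eq:basic}
\frac Qr+\frac{S-S'}{10}\leq0.102\,R+0.001\,S.
\end{equation}

We claim that
\begin{equation}
\label{eq:claim}
S\leq6R\quad\Longrightarrow\quad\|x\|<r\ \text{ and }\ Q\leq r^2/8.
\end{equation}
Indeed, if $S\leq6R$, then \eqref{eq:basic} yields $Q\leq0.108\,rR$. If in addition $\|x\|\geq r$, then \eqref{eq:quadratic} yields $Q\geq0.244\,rR$, a contradiction. So $\|x\|<r$, hence $R=r$, and \eqref{eq:claim} follows. This proves (a).

For (b), write $B:=B_w(\Delta)$ and $B':=B_{w1_{I^c}}(\Delta)$. Then
\[\sum_iw_i\lambda_i=\tr(B^+B^2)=\tr B,\qquad\sum_{i\notin I}w_i\lambda_i=\tr(B^+B'^2).\]
The range of $B'$ is contained in that of $B$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt inner product therefore shows that
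\[\tr B'=\tr\big(B^{1/2}\,(B^+)^{1/2}B'\big)\leq(\tr B)^{1/2}\Big(\sum_{i\notin I}w_i\lambda_i\Big)^{1/2}.\]
If the conclusion of (b) fails, then $S'\leq\sqrt{2/3}\,S\leq0.82\,S$. As $Q\geq0$, \eqref{eq:basic} gives $0.017\,S\leq0.102\,R$, that is, $S\leq6R$. By \eqref{eq:claim} we have $R=r$, and so $S\leq6r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} (a)]
We show by induction that the weights always satisfy
\begin{equation}
\label{eq:invariant}
\sum_{i\in I}\Big(\frac1N-w_i\Big)\leq\sum_{i\notin I}\Big(\frac1N-w_i\Big)\leq\eps.
\end{equation}
The second inequality holds because $|I^c|\leq\eps N$, and the first holds initially. If \eqref{eq:invariant} holds, then $w1_I\in\mathcal W$ and Lemma \ref{lem:dichotomy} applies. Step 3 lowers $w_i$ by $w_i\lambda_i/\max_j\lambda_j$. By part (b) of the lemma, it removes more weight outside $I$ than inside, so \eqref{eq:invariant} is preserved.

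In particular, the total weight never falls below $1-2\eps$, and the procedure does not abort. It therefore stops in Step 2 after at most $2C_1k+1$ programs. By part (a) of the lemma, $\|\widetilde x_N\|<r$.
\end{proof}

\subsection{Prediction error}

\begin{proof}[Proof of Theorem \ref{thm:upper} (b)]
Condition on the first phase, on the event of Lemma \ref{lem:event}. Consider the last program, and write $\gamma(y):=\ip{\E[g]}y\geq0$ for $y\in\X$. By \eqref{eq:D.positive}, Lemma \ref{lem:dichotomy} and the stopping rule,
\[\sum_{i\in I}w_i\gamma(x_i)\leq\frac{r^2}8
\quad\text{and}\quad
\sum_iw_i|\Delta_i|^2\leq(\tr B_w(\Delta))^2\leq36\eps r^2.\]
By \eqref{eq:invariant}, all but $3\eps N$ indices belong to $I$ and have $w_i\geq1/(2N)$. Among those, at most $N/4$ have $\gamma(x_i)>r^2$, and at most $72\kappa\eps N$ have $|\Delta_i|>r/\sqrt\kappa$. As $\kappa\eps\leq1/300$, at least $N/2$ indices remain.

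Thus, with probability at least $1-4^{-k}$, the set $\mathcal Y$ is non-empty and a minimizer $y_0$ of $\gamma$ on $\mathcal Y$ satisfies $\gamma(y_0)\leq r^2$. By \eqref{eq:kappa}, every $y\in\mathcal Y$ satisfies $\|y\|\leq2r$.

Now condition also on $\mathcal Y$, and fix $y\in\mathcal Y$. The difference $\widehat f_j(y)-\widehat f_j(0)-\gamma(y)$ is the sum of two block averages. The first is the average of $\ip{\zeta_i}y$. It is centred, with variance at most $800k\sigma^2r^2/N\leq r^4/16$. The second is the average of $D(y,\xi_i)-\gamma(y)$. It is non-negative, with mean at most $\beta$. By the inequalities of Chebyshev and Markov,
\[-\beta\leq\widehat f_j(y)-\widehat f_j(0)-\gamma(y)\leq17\beta\]
with probability at least $7/8$. By Hoeffding's inequality, with probability at least $1-2ke^{-3k}\geq1-e^{-k}$, every $y\in\mathcal Y$ satisfies this on more than three quarters of the blocks. In that case, for all $y,y'\in\mathcal Y$,
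\[\Big|\operatorname*{median}_j\big(\widehat f_j(y)-\widehat f_j(y')\big)-\big(\gamma(y)-\gamma(y')\big)\Big|\leq18\beta.\]
The criterion in Step 5 is then at most $18\beta$ at $y_0$, and hence also at $\widehat x_N$. It follows that $\gamma(\widehat x_N)\leq\gamma(y_0)+36\beta\leq37\beta$, and $f(\widehat x_N)-f(0)\leq\gamma(\widehat x_N)+\beta\leq40\beta$.
\end{proof}

\section{Proof of the lower bound}
\label{sec:proof.lower}

We prove Theorem \ref{thm:lower}. In each problem, both the Hessian at $x^\ast$ and the noise are small in one hidden direction. An algorithm that fails with probability at most $3e^{-k}$ must also cope with samples in which certain rare scenarios are overrepresented. Such samples can be generated without knowing the hidden direction, and yet the output of the algorithm reveals it. In this section $|\cdot|$ is the standard Euclidean norm.

\subsection{The construction}

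Let $q$ be the least prime larger than $144n\kappa^2$, so that $q\leq288n\kappa^2$. Set
\[d:=q^2,\quad N:=q^3,\quad k:=\lceil5d\log\kappa\rceil,\quad s:=\frac1{\sqrt{q-1}},\quad r:=\frac{s\sqrt\kappa}4,\]
and $\X:=\{x\in\R^d:|x|\leq\kappa s\}$. Index the coordinates by pairs $(i,a)\in\mathbb F_q^2$, and let $\mathbf1$ be the vector of ones.

The problems are indexed by the functions $\pi\colon\mathbb F_q\to\mathbb F_q$. Let $1_\pi\in\R^d$ be the indicator of the graph of $\pi$, and put
\[v:=s\Big(1_\pi-\frac{\mathbf1}q\Big),\qquad
h_\pi(x):=\frac{\ip xv}s=\sum_i\Big(x_{i,\pi(i)}-\frac1q\sum_ax_{i,a}\Big).\]
Then $|v|=1$ and $v\perp\mathbf1$. Let $\varphi$ vanish on $(-\infty,\frac13]$ and satisfy $\varphi''(t)=\min\{(3t-1)_+,1\}$. Note that $\varphi'(t)=t-\frac12$ for $t\geq\frac23$. Define
\[\Phi_\pi(x):=\frac{|x|^2}2-\Big(1-\frac1\kappa\Big)s^2\varphi(h_\pi(x)).\]
The scenarios are the vectors
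\[\xi=q\,e_{i,a}-\frac{\mathbf1}q,\qquad(i,a)\in\mathbb F_q^2.\]
Under the law $P_\pi$, each pair on the graph of $\pi$ has probability $1/(\kappa q^2)$, and the remaining mass is spread evenly over the other pairs.

\begin{lemma}
\label{lem:instance}
The problem given by $\Phi_\pi$ and $P_\pi$ has properties (i)--(iii). Moreover, $h_\pi(x)\geq2/3$ whenever $\|x-x^\ast\|\leq r$.
\end{lemma}

\begin{proof}
Property (i) follows from
\[\nabla^2\Phi_\pi(x)=\Id-(1-\tfrac1\kappa)\varphi''(h_\pi(x))\,v\otimes v.\]

The vector $\E[\xi]$ is constant on the graph, constant off the graph, and orthogonal to $\mathbf1$. It is thus a multiple of $v$. We have $\ip\xi v=s(q\chi-1)$, where $\chi$ indicates that $(i,a)$ lies on the graph and has mean $1/(\kappa q)$. Hence $\E[\xi]=-(1-\frac1\kappa)sv$. For $t\geq\frac23$,
\[\nabla f(tsv)=\Big(t-\big(1-\tfrac1\kappa\big)\big(t-\tfrac12\big)-\big(1-\tfrac1\kappa\big)\Big)sv,\]
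which vanishes at $t=(\kappa-1)/2$. Therefore
\[x^\ast=\frac{\kappa-1}2\,sv\quad\text{and}\quad H=\Id-\Big(1-\frac1\kappa\Big)v\otimes v.\]
If $\|x-x^\ast\|\leq r$, then $|x-x^\ast|\leq\sqrt\kappa\,r=\kappa s/4$. So $x\in\X$ and $h_\pi(x)\geq\frac\kappa4-\frac12\geq\frac23$. This proves (ii) and the last assertion.

The variance of $\ip\xi v$ is at most $s^2q/\kappa\leq2/\kappa$. No pair has probability larger than $1/(q(q-1))$, so the variance of $\ip\xi u$ is at most $2|u|^2$ for every $u$. Splitting a vector into its components along $v$ and orthogonal to $v$ gives $\Sigma\preceq4H$. Using $k\leq6d\log\kappa$ and $r^2\geq\kappa/(16q)$, we get
\[\NG(r,k)\leq\frac{4d+4k}{r^2}\leq\frac{448\log\kappa}\kappa\,N.\]
The other two bounds in (iii) follow from $N=qd\geq144\kappa^2d$.
\end{proof}

\subsection{A change of measure}

Let $P_0$ be the law of $\xi$ when $(i,a)$ is uniform on $\mathbb F_q^2$. It does not depend on $\pi$.

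\begin{lemma}
\label{lem:change}
Suppose that an algorithm succeeds on the problem indexed by $\pi$. If it is run with the cost $\Phi_\pi$ but on a sample from $P_0$, then with probability at least $1/2$ its output lies in $\X$ and satisfies $h_\pi(\widehat x)\geq2/3$.
\end{lemma}

\begin{proof}
The density of $P_0$ with respect to $P_\pi$ equals $\kappa$ on the graph of $\pi$ and is at most $1$ elsewhere. Under $P_0$, the number of sample points on the graph has mean $N/q=d$, so it is at most $4d$ with probability at least $3/4$. On that event, the density of the whole sample is at most $\kappa^{4d}$. The probability under $P_0$ that the algorithm does not return a point with $\|\widehat x-x^\ast\|\leq r$ is therefore at most
\[\tfrac14+3e^{-k}\kappa^{4d}\leq\tfrac14+3\kappa^{-d}\leq\tfrac12.\]
The claim follows from Lemma \ref{lem:instance}.
\end{proof}

\subsection{The number of queries}

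\begin{proof}[Proof of Theorem \ref{thm:lower} (a)]
Let $\pi$ be uniformly random and fix $x\in\X$. Then $h_\pi(x)$ is a sum of independent centred terms. The $i$-th term ranges over an interval of length at most $(2\sum_ax_{i,a}^2)^{1/2}$. By Hoeffding's inequality,
\[\P\big[h_\pi(x)\geq\tfrac13\big]\leq\exp\Big(-\frac{q-1}{9\kappa^2}\Big)\leq e^{-16n}.\]

Suppose that the algorithm makes at most $T$ queries. Run it on a sample from $P_0$, answer its queries according to $\Phi_0(x):=|x|^2/2$, and stop it if it attempts more than $T$ queries. This run is independent of $\pi$. So, with probability at least $1-(T+1)e^{-16n}$, we have $h_\pi<1/3$ at all the queries, and also at the output if that lies in $\X$.

On this event, $\Phi_\pi$ agrees with $\Phi_0$ near every query. The run with $\Phi_\pi$ is then identical, and it does not return a point of $\X$ with $h_\pi\geq2/3$. Lemma \ref{lem:change} implies that $(T+1)e^{-16n}\geq1/2$, and hence $T\geq e^n$.
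\end{proof}

\subsection{NP-hardness}

We use two known results.

The first is the weighted list decoding algorithm of Guruswami and Sudan \cite{GS}. Given non-negative integers $(m_{i,a})_{(i,a)\in\mathbb F_q^2}$, it lists all polynomials $\pi$ over $\mathbb F_q$ of degree less than $n$ that satisfy
\[\sum_im_{i,\pi(i)}>\Big(2n\sum_{i,a}m_{i,a}^2\Big)^{1/2},\]
in time polynomial in $q$ and $\sum_{i,a}m_{i,a}$.

The second is the theorem of Valiant and Vazirani \cite{VV}. If a randomized polynomial-time algorithm finds, with constant probability, the satisfying assignment of every Boolean formula that has exactly one, then $\mathrm{NP}=\mathrm{RP}$.

\begin{lemma}
\label{lem:decoding}
Given a rational $x\in\X$, one can list in polynomial time all polynomials $\pi$ of degree less than $n$ with $h_\pi(x)\geq1/3$.
\end{lemma}

\begin{proof}
Put $y_{i,a}:=x_{i,a}-\frac1q\sum_{a'}x_{i,a'}$, so that $|y|\leq|x|\leq\kappa s$. Let $m_{i,a}:=\lfloor6q(y_{i,a})_+\rfloor$. Then
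\[\sum_{i,a}m_{i,a}^2\leq\frac{36q^2\kappa^2}{q-1}\leq72\kappa^2q\leq\frac{q^2}{2n}.\]
If $h_\pi(x)\geq1/3$, then $\sum_im_{i,\pi(i)}>6q\,h_\pi(x)-q\geq q$. So $\pi$ is on the list produced by the algorithm of \cite{GS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} (b)]
Identify an assignment $\alpha\in\{0,1\}^n$ with the polynomial $\sum_{j=1}^n\alpha_jt^{j-1}$. A formula with a unique satisfying assignment describes the problem indexed by the corresponding polynomial $\pi$.

To evaluate $\Phi_\pi$ at a rational $x\in\X$, compute the list of Lemma \ref{lem:decoding}, and test whether one of its members is an assignment that satisfies the formula. If so, $\pi$ has been found. If not, then $h_\pi(x)<1/3$, and $\Phi_\pi=|\cdot|^2/2$ near $x$. In both cases $\Phi_\pi(x)$ and its first two derivatives are given by explicit rational expressions, since $s^2=1/(q-1)$.

Now suppose that a polynomial-time algorithm succeeds on all these problems. Given a uniquely satisfiable formula, draw $N$ scenarios from $P_0$, which can be done up to a negligible error without knowing $\pi$, and run the algorithm. By Lemma \ref{lem:change}, with constant probability its output lies in $\X$ and satisfies $h_\pi(\widehat x)\geq2/3$. Lemma \ref{lem:decoding} then yields a list that contains the satisfying assignment. As $q$, $d$ and $N$ are polynomial in $n$, it follows that $\mathrm{NP}=\mathrm{RP}$.
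\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

In the first two remarks we use the normalization $x^\ast=0$, $\mu=1$ of Section \ref{sec:proof.main}.

\begin{remark}[The norm is not needed statistically]
\label{rem:norm.free}
Consider the following min--max estimator, of the type studied in \cite{LL,OR}. Discard the $C_1k$ largest and the $C_1k$ smallest of the numbers $F(x,\xi_i)-F(y,\xi_i)$, and let $T(x,y)$ be the sum of the others, divided by $N$. Choose $x\in\X$ that minimizes $\sup_{y\in\X}T(x,y)$ up to an error $r^2/10$. No norm appears in this definition.

Assume \eqref{eq:sample.size} with $\kappa=1$, and apply Lemma \ref{lem:event} with $|\cdot|=\|\cdot\|$. Since $|I^c|\leq C_1k$, the trimmed sum is at least the sum of the $N-2C_1k$ smallest terms with indices in $I$. Taking all $x_i=x$ in the lemma shows that $T(x,0)\geq r^2/5$ if $\|x\|\geq r$, and that $T(x,0)\geq-r^2/1000$ for every $x\in\X$. As $T$ is antisymmetric, $\sup_yT(0,y)\leq r^2/1000$. The estimator is therefore within distance $r$ of $x^\ast$, with probability at least $1-3e^{-k}$.
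\end{remark}

\begin{remark}[Dependence of the procedure on $r$]
Suppose that the hypotheses of Theorem \ref{thm:upper} hold for some unknown $r$ of the form $2^jr_-$, where $j\geq0$ is an integer and $r_-$ is known. Run Steps 1--3 with the radii $r_-,2r_-,4r_-,\dots$, and return the output of the first run that does not abort.

On the event of Lemma \ref{lem:event}, the run with radius $r$ does not abort. If a run with a smaller radius stops in Step 2, then $w1_I\in\mathcal W$ and $S\leq6r$. The comparison that led to \eqref{eq:basic} still gives $Q\leq0.108\,rR$, and \eqref{eq:quadratic} forces $\|x\|<r$. Thus the estimation error is at most $r$, without any knowledge of $\Sigma$.
\end{remark}

\begin{remark}[What remains open]
Our procedure solves $O(k)$ programs in $(N+1)d$ variables, and we make no claim that it is fast in practice. We do not know whether the condition on $\mathcal E$ in Corollary \ref{cor:smooth} may be restricted to $\mathcal B\cap\X$. Finally, the Hessian in Theorem \ref{thm:lower} is hidden in the cost. In linear regression it can only be hidden in the law of the covariates, and our argument does not show that this special case is NP-hard.
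\end{remark}

\end{document}
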